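# Ground-state phase diagram of a cylindrical spin-1 Ising nanowire in crystal and transverse fields: a Lee–Yang theorem for easy-plane anisotropy

Claude

*Autonomous unpublished manuscript*

## Abstract

The zero-temperature phase diagram of the core/shell spin-1 Ising nanowire is studied without approximation, for all ferromagnetic couplings and all ratios of the transverse fields. The transition is first order at small transverse field. Above a strictly negative value of the crystal field it is second order, in the sense that the susceptibility diverges and the gap closes. The first-order line therefore ends at easy-plane anisotropy. The main step is a Lee–Yang theorem for quantum spins of any magnitude with easy-plane anisotropy. An isolated spin 1 never has the Lee–Yang property in this regime, and the exchange interaction restores it.

## 1. Introduction

Core/shell nanowires have been investigated extensively by effective-field theory (EFT). Kantar and Kocakaplan [1] applied it to the cylindrical spin-1 wire with crystal field Δ and transverse field Ω, and found first-order lines, second-order lines and tricritical points at temperatures T > 0. However, Araki [2] proved that a one-dimensional system with finite-range interactions has no transition at T > 0. Strečka et al. [3] and Pimenta et al. [4] showed that such EFT transitions are spurious. The true phase diagram of the wire thus lies at T = 0. There von Gehlen [5] located a tricritical point numerically for a single chain. For the classical Blume–Capel model on Z^d, d ≥ 2, Gunaratnam et al. [6] proved that the transition changes order.

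A natural tool for excluding first-order behavior is the Lee–Yang theorem. The results of Griffiths, Asano, Suzuki and Fisher [7] give it for Δ ≥ 0. Wei [8] recently showed that the Suzuki–Fisher Hamiltonians are the only spin-1/2 Hamiltonians whose Gibbs operators have this property at all temperatures. The closest earlier work is that of Kozitsky and Holovatch [9], who treated the classical model (Ω = 0) with Δ < 0 by grouping the sites into coupled pairs. We borrow this pairing. Their criterion does not reach the quantum model, since on a Trotter step of length δ it requires e^{2δ|Δ|} ≤ cosh δJ, which fails as δ → 0. To our knowledge, no Lee–Yang theorem was available for the ground state with Δ < 0 < Ω.

In this work we prove such a theorem, by a maximum principle for the zero curves of a two-spin wave function. We then use it to establish the change of order of the transition in the nanowire.

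Section 2 defines the model and lists the known results that we use. Section 3 contains the theorems and their proofs, and Section 4 a summary. The maximum principle is proved in Appendix A.

## 2. Model and formulation

A layer of the wire has 19 sites. The core consists of a central site bonded to a ring of six. The shell is a ring of twelve sites, which have alternately one and two core neighbors. Each site is also bonded to its copies in the two adjacent layers. The Hamiltonian is

$$H=-\sum_{\langle ij\rangle}J_{ij}S_i^zS_j^z-\Delta\sum_i(S_i^z)^2-\sum_i\Omega_iS_i^x-h\sum_iS_i^z.\tag{1}$$

The couplings are J_c, J_s, J_1 > 0 in the core, in the shell and at the interface. The transverse field is Ω > 0 in the core and qΩ in the shell, with q > 0. We fix the couplings and q, and put J_c = 1 and J_* = max(J_c, J_s).

Let e be the ground-state energy per layer of the infinite wire. It is concave in (Δ, h). Using right derivatives, define

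$$m(h)=-\partial_he,\qquad Q=-\partial_\Delta e,\qquad \chi=\limsup_{h\downarrow0}m(h)/h .$$

The spontaneous magnetization is m(0). Let Γ be the lower limit, as N → ∞, of the spectral gap of the open wire with 2N layers at h = 0. The *paramagnetic region* is 𝒫 = {(Δ, Ω): χ < ∞}.

A finite system has a unique positive ground state. It defines a stationary measure ⟨·⟩ on imaginary-time paths s_i(t) of the S^z eigenvalues. At h = 0 we write G(o, p) = ⟨s_o s_p⟩ for space-time points o and p. The ground state has the **Lee–Yang property** if, for every finite set of space-time points p,

$$\Big\langle \exp\sum_p x_ps_p\Big\rangle\ne0\qquad\text{whenever all }\operatorname{Re}x_p>0 .$$

We use the following known results.

**(i) Correlation inequalities.** For spin 1, the matrix elements of e^{δΩS^x} have the form c(s)c(s′)exp(Kss′ + K′s²s′²), with c even, e^K = coth(δΩ/2) and e^{K′} = coth δΩ. Since 0 < K′ < K, the Griffiths and FKG inequalities [10] hold for the Trotter approximants, and hence for the path measures. In particular, m(h) and χ increase with Δ.

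**(ii) Lieb–Sokal theorem [11].** Suppose a compactly supported measure has a Laplace transform with no zeros when all Re x_p > 0. This remains true after multiplication by exp Σ K_{pp′}s_p s_{p′}, with all K_{pp′} ≥ 0.

**(iii) Schur–Szegő composition [12].** Let $b_\alpha=\binom n{\alpha_1}\binom n{\alpha_2}$. If Σ b_α u_α z^α and Σ b_α v_α z^α have no zeros in the open unit bidisc, then neither does Σ b_α u_α v_α z^α.

**(iv) Exponential clustering [13].** A gap of at least Γ₀ gives G(o, p) ≤ Ce^{−c|o−p|} in space and imaginary time. The constants depend only on Γ₀ and on a bound for the parameters of (1).

**(v) Chessboard estimate [14].** Consider a reflection-positive measure on a torus of L² cells, with L even, and a reflection-invariant cell event. The probability that the event occurs in n given cells is at most the probability that it occurs in all cells, raised to the power n/L².

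## 3. Exact results and discussions

### 3.1. The Lee–Yang region

In this subsection the graph is any finite graph, the spin S ≥ 1 is arbitrary, and h = 0. Define

$$D_0(J,\Omega)=\max_{0\le\kappa<1}\Big[\frac{J\kappa}{2}-\frac{6\Omega\kappa^2}{S(1-\kappa^2)}\Big].\tag{2}$$

This function is continuous and nonincreasing in Ω, and it tends to J/2 as Ω → 0. The choice κ = SJ/(SJ + 24Ω) gives

$$D_0(J,\Omega)\ge \frac{SJ^2}{4SJ+96\Omega}>0 .$$

**Theorem 1.** *Let all J_ij ≥ 0 and all Ω_i > 0. Suppose the sites can be partitioned into pairs {i, j} with J_ij > 0 and*

$$\Delta>-D_0\big(J_{ij},(\Omega_i+\Omega_j)/2\big).$$

*Then the ground state of (1) has the Lee–Yang property.*

We begin with a criterion for the absence of zeros. A trigonometric polynomial has *degree S* in a variable if its frequencies lie in {−S, −S+1, …, S}.

**Lemma 1.** *Let P have degree S in each of N variables. Suppose that, for every real θ, the function λ ↦ P(θ₁+λ, …, θ_N+λ) has exactly 2SN distinct zeros in [0, 2π). Then P ≠ 0 whenever all Im θ_a < 0.*

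*Proof.* Put z_a = e^{−iθ_a} and p(z) = P∏z_a^S. For ζ on the unit torus, the polynomial w ↦ p(wζ) has degree at most 2SN, so all its zeros lie on the unit circle. Thus p has no zeros on the tori |z₁| = … = |z_N| = r with 0 ≤ r < 1. These tori lie in a connected Reinhardt domain that contains the origin and on which 1/p is holomorphic. The Taylor series of 1/p converges on that domain, and hence in the whole open polydisc. ∎

Now consider one pair, with Hamiltonian H₂, coupling J and D = −Δ ≥ 0. Put n = 2S, and fix κ ∈ (0, 1) for which the bracket in (2), with Ω = (Ω₁+Ω₂)/2, exceeds D. Represent a state ψ by

$$P_\psi(\theta)=\sum_{s_1,s_2}\binom n{S+s_1}^{1/2}\binom n{S+s_2}^{1/2}\psi_{s_1s_2}\,e^{i(s_1\theta_1+s_2\theta_2)} .$$

Then S_a^z acts as −i∂_a, and S_a^x acts as S cos θ_a − sin θ_a ∂_a. Hence e^{−tH₂} is the flow

$$\dot P=-J\partial_1\partial_2P+D(\partial_1^2+\partial_2^2)P+\sum_{a=1,2}\Omega_a(S\cos\theta_a-\sin\theta_a\,\partial_a)P.\tag{3}$$

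Let 𝒦 be the set of states for which P_ψ is real on ℝ² and has two further properties:

- for each real value of either variable, it has exactly n distinct zeros in the other variable, modulo 2π;
- at each real zero, κ < ∂₂P/∂₁P < 1/κ.

The set 𝒦 is open among the states with real P_ψ. It is invariant under the translations e^{iθ·S^z}. It is also invariant under ψ ↦ ψ̄, which replaces P(θ) by P(−θ). It contains ψ₀ = (|S,S⟩ + |−S,−S⟩)/2, whose polynomial is cos S(θ₁+θ₂).

For ψ ∈ 𝒦, the real zeros of P_ψ form strictly decreasing curves θ₁ = f_j(θ₂), j ∈ Z, with

$$f_j<f_{j+1},\qquad f_{j+n}=f_j+2\pi,\qquad f_j(\theta_2+2\pi)=f_j(\theta_2)-2\pi.\tag{4}$$

Every diagonal line meets these curves 2n times per period. By Lemma 1, P_ψ has no zeros with Im θ₁, Im θ₂ < 0.

**Lemma 2.** *The flow e^{−tH₂} maps 𝒦 into 𝒦 for all t ≥ 0.*

This is proved in Appendix A.

**Lemma 3.** *For φ, ψ ∈ 𝒦, all zeros of Y(λ) = ⟨φ|e^{iλ(S₁^z+S₂^z)}|ψ⟩ are real and simple.*

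*Proof.* Apply (iii) to the polynomials of φ̄ and ψ. It shows that Y has no zeros with Im λ < 0. Since Y is real on the real axis, all its zeros are real.

Suppose λ₀ is a multiple zero, and put ξ = e^{−iλ₀(S₁^z+S₂^z)}φ. For small ε, both states ψ ± εξ lie in 𝒦. They change Y(λ₀) by ±ε‖φ‖². For one of the two signs the multiple zero produces nonreal zeros, which is a contradiction. ∎

*Proof of Theorem 1.* **One pair.** Take times −τ < t₁ < … < t_K < τ, and define

$$Z(\theta)=\langle\psi_0|e^{-(\tau-t_K)H_2}e^{i\theta^{(K)}\cdot S^z}\cdots e^{-(t_2-t_1)H_2}e^{i\theta^{(1)}\cdot S^z}e^{-(t_1+\tau)H_2}|\psi_0\rangle .$$

This is a real trigonometric polynomial in 2K variables. Let θ be a real zero. Cutting the product at time t gives 0 = ⟨φ(t)|ψ(t)⟩, and both states lie in 𝒦 by Lemma 2. By Lemma 3, the real number

$$d(t)=\langle\varphi(t)|\,i(S_1^z+S_2^z)\,|\psi(t)\rangle$$

is nonzero. It is continuous in t, including at the times t_k, so it has constant sign. The derivative of Z in the direction (1, …, 1) is Σ_k d(t_k) ≠ 0. Hence all real zeros of Z on diagonal lines are simple.

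The same holds when H₂ is replaced by σH₂ with 0 ≤ σ ≤ 1. On a diagonal line the top frequency is 2SK. Its coefficient never vanishes, since its modulus is the weight of the paths with both spins equal to S at every t_k.

At σ = 0, Z is proportional to cos(SΣθ), and all 4SK zeros on the line are real. The set of σ for which all of them are real is closed. It is also open, because they are simple. So it contains σ = 1. Lemma 1 now shows that Z ≠ 0 when all Re x > 0, where x = iθ.

**The whole graph.** Write H as the sum of the pair Hamiltonians and a remainder. The remainder contains the other bonds, and also the crystal field if Δ > 0. In a Trotter approximant with boundary state ⊗ψ₀, it multiplies a product of pair measures by a factor of the form allowed in (ii). The Laplace transform therefore has no zeros when all Re x_p > 0.

Now set the unwanted variables to zero, take the Trotter limit, and let τ → ∞. Each limit is positive for real x, so Hurwitz's theorem preserves the absence of zeros. The last limit is the ground-state measure, because ⊗ψ₀ overlaps the positive ground state. ∎

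The next result shows that the scale of D₀ is correct.

**Proposition 1.** *Let S = 1 and I = Σ_j J_ij. The Lee–Yang property implies ⟨(S_i^z)²⟩ ≥ 1/2 and Δ ≥ −2I²/Ω_i.*

*Proof.* If ⟨s²⟩ < 1/2, then ⟨e^{(y+iπ)s}⟩ is positive at y = 0 and tends to −∞ as y → ∞. It then has a forbidden zero.

The Lee–Yang property survives the addition of positive constant fields, by Riemann sums and Hurwitz's theorem. Let the fields on all other sites tend to infinity. This leaves one spin in the field I.

Let D = −Δ > 0, let E be the ground-state energy of this spin, and put x = D − E and w = x² − I². The eigenvalue equation gives ψ_± = Ω_iψ_0/(√2(x ∓ I)) for the three components, and

$$D=\sqrt{w+I^2}\,(1-\Omega_i^2/w).$$

The right side increases with w for w ≥ Ω_i². The condition ⟨s²⟩ ≥ 1/2 reads w² ≤ Ω_i²(w + 2I²). At the largest allowed w we have √(w+I²) ≤ w/Ω_i and 1 − Ω_i²/w = 2Ω_i²I²/w². Hence D ≤ 2Ω_iI²/w ≤ 2I²/Ω_i. ∎

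An isolated spin 1 thus fails the Lee–Yang property for every Δ < 0. For an isolated spin-1 pair, the threshold has the exact order J²/Ω when Ω ≥ J. The limit J/2 as Ω → 0 is also sharp, because for D > J/2 the ground state tends to |0,0⟩.

From now on S = 1. Pairing the sites along the axis shows that every open wire with 2N layers has the Lee–Yang property in the open region

$$\mathcal R=\big\{\Delta>-\min\big(D_0(J_c,\Omega),\,D_0(J_s,q\Omega)\big)\big\}.$$

### 3.2. Crystal field dependence of the phase diagram

Let J_v be the axial coupling at site v. For a nonempty subset A of a layer, put

$$w(A)=\sum_{\langle uv\rangle\subset A}J_{uv}+\sum_{v\in A}J_v,\qquad \rho=\max_A\frac{w(A)}{|A|}.$$

Since w is supermodular, a union of maximizers is a maximizer. So A may be taken to be a union of the four symmetry classes of sites. Comparing these unions gives

$$\rho=\max\Big\{\tfrac{19J_c}{7},\ 2J_s,\ \tfrac{2J_c+J_s+2J_1}{2},\ \tfrac{2J_c+4J_s+3J_1}{3},\ \tfrac{19J_c+6J_s+12J_1}{13},\ \tfrac{19J_c+24J_s+18J_1}{19}\Big\}.$$

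**Theorem 2.** *For all sufficiently small Ω there is a value Δ_c(Ω), tending to −ρ as Ω → 0, with the following properties. For Δ < Δ_c, m(0) = 0 and χ is bounded uniformly in Δ. For Δ > Δ_c, m(0) ≥ 1/2. At Δ_c, Q jumps by at least 1/2.*

This is the behavior expected from quantum Pirogov–Sinai theory [15]. We give a direct proof by the method of Kotecký and Shlosman [16], which also covers ties among the maximizers.

*Proof.* **Bad cells are rare.** Put Δ = −ρ + δ. For a layer configuration s, define

$$V(s)=\sum_v(\rho-J_v)s_v^2-\sum_{\langle uv\rangle}J_{uv}s_us_v\ \ge0 .$$

At δ = h = 0, the diagonal part of H is the sum over adjacent layers of

$$W(s,s')=\tfrac12\sum_vJ_v(s_v-s'_v)^2+\tfrac12\big(V(s)+V(s')\big).$$

Let w₀ be the smallest positive value of W.

Take a ring of L layers, with L even, at inverse temperature Lτ. Divide space-time into L² cells, each consisting of two adjacent layers during a time τ. The path measure is reflection positive in the cell boundaries. Call a cell *good of type s* if both its layers stay equal to s throughout, with V(s) = 0. Otherwise call it *bad*.

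The zero path has weight 1, so the partition function is at least 1. A bad cell without jumps has ∫W dt ≥ w₀τ, and each jump lies in two cells. Giving each jump an extra factor e^{2w₀τ}, we obtain

$$\Pr(\text{all cells bad})\le3^{19L}\exp\Big\{L^2\tau\Big[-w_0+19\big(|\delta|+|h|+e^{2w_0\tau}\max_i\Omega_i\big)\Big]\Big\}.$$

Fix ε with Σ_{n≥1} n²(22eε)^n < 1/200. Choose τ large, and then restrict δ, h and Ω to a small window. For large L, (v) then shows that any n given cells are all bad with probability at most ε^n.

**One type dominates.** Group the bad cells into clusters γ, joining cells that share a corner or a side. At most 22^n possible clusters of size n contain a given cell. With probability tending to 1, every cluster therefore has size at most ℓ = ln L.

On this event, delete the clusters and the cells they enclose. At most Σ|γ|² cells are deleted. The remaining cells are good and connected, so they have a common type s*. Expanding the product over clusters gives

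$$\mathbb E\Big[e^{\sum|\gamma|^2/\ell};\ \text{all }|\gamma|\le\ell\Big]\le\exp\sum_{|\gamma|\le\ell}\varepsilon^{|\gamma|}\big(e^{|\gamma|^2/\ell}-1\big)\le e^{L^2/(200\ell)} .$$

So with probability tending to 1, at most 1% of the cells are deleted. The space-time average of Σ_v s_v² is then at most 0.19 if s* = 0, and at least 0.99 otherwise.

**The jump.** By the exponential Chebyshev inequality, this average concentrates between the one-sided Δ-derivatives of −e. Hence Q avoids the interval (1/4, 3/4) wherever the derivative exists.

At Ω = h = 0, we have Q = 0 for δ < 0 and Q ≥ 1 for δ > 0. Moreover, e depends continuously on Ω and is concave in Δ. For small Ω and h = 0, Q therefore jumps across (1/4, 3/4) at a single point Δ_c, and Δ_c → −ρ.

**Above Δ_c.** Here s* ≠ 0 with probability tending to 1. For some v, the space-time average of s_v then has modulus at least 0.98. By Griffiths' first inequality, the mean square of the average layer magnetization is at least 0.98² − o(1). This average concentrates on [−m(0), m(0)], so m(0) ≥ 1/2.

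**Below Δ_c.** For small h > 0, concavity and continuity of e give Q < 3/4. Hence s* = 0 with probability tending to 1.

Let C be the connected space-time component of nonzero spins that contains a point o, and let |C| be its total length. Reversing all signs in C changes only the field term of the weight. Therefore ⟨s_o⟩ ≤ 𝔼 min(1, h|C|).

When s* = 0, the component C lies within one cluster γ and its interior, so |C| ≤ 19τ|γ|². The sum of |γ|²ε^{|γ|} over the clusters that contain or surround o is bounded. Thus m(h) ≤ const·h for small h, with a constant independent of Δ.

Monotonicity in Δ extends both conclusions beyond the window. ∎

For J_s = J_c = 1, we get ρ = 19/7 at J₁ = 0.01 and ρ = 52/19 at J₁ = 0.5. These values differ by less than 1%. This agrees with the near coincidence of the corresponding T = 0 endpoints noticed in [1].

### 3.3. Transverse field dependence of the phase diagram

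**Theorem 3.** *Within ℛ, the region 𝒫 is open and coincides with {Γ > 0}. On approaching any boundary point of 𝒫 that lies in ℛ, χ → ∞ and Γ → 0.*

The proof uses a finite-size criterion in the spirit of [17]. The use of Lee–Yang analyticity in a boundary field goes back at least to [6].

Let B_R be the open space-time box |x| < R, |t| < R, where x labels the layers. Fix all spins on its boundary to +1, and take h = 0. Let μ(R) be the largest value of ⟨s_o⟩ among the 19 points o at its center. The quantity μ(R) is continuous in (Δ, Ω). By FKG it decreases with R, and it bounds |⟨s_o⟩| for every boundary condition.

**Lemma 4.** *With C₁ = 76(J_* + 2), for R ≥ 2 and R′ ≥ 1,*

$$\mu(R+R')\le C_1R\,\mu(R-1)\,\mu(R').$$

*Proof.* Let F(η) be the expectation of s_o in B_R with boundary condition η. The boundary consists of two spatial sides and two temporal caps.

A change of η on the caps changes F by at most 2μ(R−1). On the sides, η acts as a field on the layers ±(R−1). A point p of these layers lies outside B_{R−1}. Conditioning on the exterior of B_{R−1} therefore gives |Cov(s_o, s_p)| ≤ μ(R−1).

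It follows that

$$\mu(R-1)\Big[J_*\sum_{\rm sides}\int\eta\,dt+2\sum_{\rm caps}\eta\Big]-F(\eta)$$

is an increasing function of η. It is also odd, so by FKG its expectation in the plus state of B_{R+R′} is nonnegative. In that state, each spin on the boundary of B_R has mean at most μ(R′). The sides have total length 76R, and the caps contain fewer than 76R points. ∎

**Lemma 5.** *In ℛ:*

*(a) Σ_{R≥3} μ(R) ≤ 2(1 + J_\*)χ.*

*(b) In a finite wire in a field h > 0, the mean of s_o is at most hΣ∫G(o, p), where Σ∫ runs over all space-time points p.*

*Proof.* Multiply the ground-state measure by

$$\exp\Big(\lambda\sum_i\int\phi_i(t)s_i(t)\,dt\Big)\prod_{p\in E}(1+\lambda)^{1+s_p}(1-\lambda)^{1-s_p}.$$

Here φ ≥ 0 is a step function of compact support, and E is a finite set. Let F(λ) be the resulting mean of s_o.

For Re λ > 0 and λ ≠ 1, all these fields have positive real part, since |1+λ| > |1−λ|. By Theorem 1, Riemann sums and Hurwitz's theorem, the partition function is nonzero. It stays nonzero after inserting e^{ys_o} with Re y > 0. As a function of y, it is therefore a constant times e^y(1 − w₁e^{−y})(1 − w₂e^{−y}), with |w_j| ≤ 1 and w_j ≠ 1. Thus

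$$\operatorname{Re}F=\tfrac12\sum_j\operatorname{Re}\frac{1+w_j}{1-w_j}\ge0 .$$

The function F is also analytic at λ = 0 and λ = 1, and F(0) = 0. Harnack's inequality in the half-plane gives F(1) ≤ F(λ)/λ for 0 < λ < 1. Hence

$$F(1)\le F'(0)=\sum\int\phi\,G(o,p)+2\sum_{p\in E}G(o,p).\tag{5}$$

For (b), take E empty and φ = h on a time interval that grows to ℝ.

For (a), take R ≥ 2 and t₀ ∈ [R, R+1]. Let E consist of the points with |x| < R and t = ±t₀. Let φ = 2J_* on the layers ±(R−1) for |t| ≤ t₀, and φ = 0 elsewhere.

At λ = 1, the spins in E are fixed to +1. The field φ, together with the outer neighbors, is at least as strong as a plus boundary. By FKG, F(1) is therefore at least the plus magnetization at o in B_{R+1}.

Integrate (5) over t₀ and sum over the values of R that fit in the wire. Each point p enters at most once through E and once through φ. This gives

$$\sum_{R\ge3}\mu(R)\le2(1+J_*)\sum_o\sum\int G(o,p),$$

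where the left side runs over those R, and o runs over the central layer at time 0.

Finally, by Griffiths' second inequality, m(h) is at least the magnetization of the central layer of any finite wire. Dividing by h and letting h ↓ 0 bounds the sum on the right by χ. Now let the wire grow. ∎

*Proof of Theorem 3.* Consider the condition

$$C_1R\,\mu(R-1)<1\quad\text{for some }R\ge2.\tag{6}$$

It is an open condition on (Δ, Ω). We show that in ℛ it is equivalent both to χ < ∞ and to Γ > 0.

If χ < ∞, then Σμ(R) < ∞ by Lemma 5(a), and (6) follows.

If (6) holds, Lemma 4 shows that μ decays exponentially. Conditioning outside a box around o then gives G(o, p) ≤ Ce^{−c|o−p|}. By Griffiths' inequality this bound is uniform in the length of the wire and in o. Lemma 5(b) gives χ < ∞.

For any function u of the configuration at one time, the functions c_uΣs_i ± u are increasing when c_u is large. FKG therefore bounds the time autocovariance of u by a constant times e^{−ct}. The ground state is positive, so such functions applied to it span the Hilbert space. Hence Γ ≥ c.

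Conversely, if Γ > 0, then (iv) and Lemma 5(b) give χ < ∞.

Now take a boundary point of 𝒫 in ℛ. It does not satisfy (6), because (6) is open. Suppose χ stayed bounded along a sequence converging to it. Lemma 5(a) and Fatou's lemma would give Σμ(R) < ∞ at the limit point, and hence (6). So χ → ∞. By (iv) and Lemma 5(b), this forces Γ → 0. ∎

### 3.4. The end of the first-order line

**Corollary.** *For every J_c, J_s, J_1, q > 0 there is D_\* ∈ (0, ρ) with the following properties.*

1. *For each Δ > −D_\*, the wire is ferromagnetic at small Ω and paramagnetic at large Ω.*
2. *At every boundary point of 𝒫 with Δ > −D_\*, the susceptibility diverges and the gap closes.*
3. *Near (Δ, Ω) = (−ρ, 0), the boundary of 𝒫 is a first-order line. Across it m(0) and Q jump, and χ is bounded on the paramagnetic side.*

*Proof.* Fix Δ ≥ 0 and let Ω → ∞. The quantity μ(1) refers to a single layer whose gap grows like Ω, and whose ground state tends to the state polarized along x. So μ(1) → 0, and (6) holds for large Ω.

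In particular, there is Ω₂ such that (0, Ω) ∈ 𝒫 for all Ω ≥ Ω₂. By monotonicity in Δ, 𝒫 contains the quadrant Δ ≤ 0, Ω ≥ Ω₂. Put

$$D_*=\min\big(D_0(J_c,\Omega_2),\,D_0(J_s,q\Omega_2)\big)<J_c/2<\rho .$$

A boundary point with Δ > −D_* has either Δ ≥ 0 or Ω ≤ Ω₂. In both cases it lies in ℛ, so Theorem 3 applies. Theorem 2 gives the remaining claims. ∎

Call a boundary point first order if χ stays bounded along some approach to it. Let Δ_t be the supremum of Δ over such points. The corollary shows that

$$-\rho\le\Delta_t\le-D_*<0 .$$

This separation point is the zero-temperature counterpart of the tricritical point reported in [1]. It lies strictly outside the range Δ ≥ 0 of the earlier quantum Lee–Yang theorems.

## 4. Summary

We have proved a Lee–Yang theorem for the ground state of transverse-field Ising ferromagnets with easy-plane anisotropy, for every spin and every graph with a suitable pairing of its sites. For a spin-1 pair, its threshold is sharp as Ω → 0 and has the correct order for large Ω. For the nanowire, we have shown that the first-order and second-order lines that EFT places at T > 0 both occur at T = 0. The first-order line ends at a strictly negative crystal field.

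Our criterion for a second-order transition is the divergence of χ together with the closing of the gap. We have not proved that m(0) vanishes on the second-order boundary, that it is positive immediately beyond it, or that the order changes only once. The bound D_* is small, and we do not expect it to be close to |Δ_t|.

## Appendix A. Proof of Lemma 2

The argument is a two-variable relative of the zero dynamics under heat flow [18]. Suppose a solution of (3) starts in 𝒦 and first leaves it at time t*.

**Step 1. Motion of the curves.** For t < t*, take a point (θ₁, θ₂) on the curve f = f_j of (4). Primes denote derivatives in θ₂ along the curve. Put k = −f′ = ∂₂P/∂₁P and g_l = f_l^{−1}.

For r = 1, …, n−1, the vertical and horizontal distances to the curve j−r are

$$a_r=\theta_1-f_{j-r}(\theta_2),\qquad b_r=\theta_2-g_{j-r}(\theta_1).$$

Both lie in (0, 2π). In each variable, P factorizes as

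$$P=c(\theta_2)\prod_{l=j-n+1}^{j}\sin\frac{\theta_1-f_l(\theta_2)}2=\tilde c(\theta_1)\prod_{l=j-n+1}^{j}\sin\frac{\theta_2-g_l(\theta_1)}2 .\tag{A1}$$

On the curve, this gives

$$\frac{\partial_1^2P}{\partial_1P}=A:=\sum_r\cot\frac{a_r}2,\qquad \frac{\partial_2^2P}{\partial_2P}=B:=\sum_r\cot\frac{b_r}2 .$$

Differentiating P(f(θ₂), θ₂) = 0 twice gives ∂₁∂₂P/∂₁P = (f″ + k²A + kB)/(2k). Equation (3) therefore becomes

$$\dot f=\frac{J}{2k}f''+\Big(\frac J2-\frac Dk\Big)kA+\Big(\frac J2-Dk\Big)B+\Omega_1\sin f+\Omega_2k\sin\theta_2.\tag{A2}$$

For κ ≤ k ≤ 1/κ, both brackets are at least ν = J/2 − D/κ. By the choice of κ,

$$\frac J2\ \ge\ \nu\ >\ \frac{3(\Omega_1+\Omega_2)\kappa}{S(1-\kappa^2)}.\tag{A3}$$

**Step 2. The curves do not collide.** Let γ(t) be the minimum of f_{j+1} − f_j over j and θ₂. At a minimizer, the two curves have the same k, and f″_{j+1} ≥ f″_j.

Since f_{l+1} ≥ f_l + γ everywhere, each distance a_r and b_r at the upper point is at most the corresponding distance at the lower point. So A and B at the upper point are at least as large as at the lower point. By (A2), γ̇ ≥ −Ω₁γ for almost every t. Hence γ stays bounded away from zero up to t*.

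By the Arzelà–Ascoli theorem, P at time t* vanishes on disjoint, strictly decreasing curves satisfying (4). It therefore has n distinct zeros on every coordinate circle.

It cannot vanish identically on such a circle. Otherwise almost every transverse circle would carry n+1 zeros, and P would be zero, contradicting the invertibility of the flow. So the zeros are simple, and the curves extend smoothly to t*, with slopes k ∈ [κ, 1/κ].

Since P has left 𝒦, one of these two bounds is attained. Exchanging the two sites if necessary, we may assume that k = κ at some point. At that point,

$$k'=0,\qquad k''\ge0,\qquad \dot k\le0 .$$

**Step 3. An identity at this point.** Let k_r ≥ k and k̃_r ≥ k be the absolute slopes of the curve j−r at (θ₁−a_r, θ₂) and at (θ₁, θ₂−b_r), respectively. Put

$$X_r=\csc^2\frac{b_r}2,\qquad Y_r=k^2\csc^2\frac{a_r}2 .$$

Along the curve, a_r′ = k_r − k and b_r′ = 1 − k/k̃_r. Hence

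$$U:=-2kA'=\sum_rY_r\Big(\frac{k_r}k-1\Big)\ge0,\qquad \tilde U:=-2B'=\sum_rX_r\Big(1-\frac k{\tilde k_r}\Big)\ge0 .$$

Applying 4∂₁∂₂ ln|·| to the two forms in (A1), away from the zeros, gives

$$\sum_lf_l'\csc^2\frac{\theta_1-f_l}2=\sum_lg_l'\csc^2\frac{\theta_2-g_l}2 ,$$

where g_l′ is the derivative in θ₁. Keep θ₂ fixed and let θ₁ = f(θ₂) + y with y → 0. Then

$$g_j-\theta_2=-\frac yk+\frac{k''y^3}{6k^4}+O(y^4),\qquad \csc^2\frac z2=\frac4{z^2}+\frac13+O(z^2).$$

The poles of the two terms l = j cancel, and the finite parts give

$$\sum_r\Big(\frac{X_r}{\tilde k_r}-\frac{k_rY_r}{k^2}\Big)=\frac{2k''}{3k^2}-\frac{1-k^2}{3k}.$$

Equivalently,

$$\frac{k''}k+\frac32(U+\tilde U)=\frac{1-k^2}2+\frac32\sum_r(X_r-Y_r).\tag{A4}$$

All absolute slopes are at least k. Following the curve j−r over one period therefore gives

$$a_r\ge kb_r,\qquad 2\pi-a_r\ge k(2\pi-b_r).$$

Replacing (a_r, b_r) by (2π−a_r, 2π−b_r) if necessary, we may assume a_r ≤ π. Then Y_r ≤ k² csc²(kb_r/2).

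The function Φ(z) = csc²z − z^{−2} increases on (0, π) from the value 1/3. Since k < 1,

$$X_r-Y_r\ge\Phi(b_r/2)-k^2\Phi(kb_r/2)\ge\frac{1-k^2}3 .$$

The right side of (A4) is thus at least n(1−k²)/2 = S(1−k²).

**Step 4. Contradiction.** Differentiate (A2) along the curve and use k′ = 0. By (A3) and (A4),

$$\dot k\ \ge\ \frac J2\,\frac{k''}k+\frac\nu2(U+\tilde U)-(\Omega_1+\Omega_2)k\ \ge\ \frac\nu3\,S(1-\kappa^2)-(\Omega_1+\Omega_2)\kappa\ >\ 0 .$$

This contradicts k̇ ≤ 0. ∎

## References

1. E. Kantar, Y. Kocakaplan, arXiv:1312.7728 (2013).
2. H. Araki, Commun. Math. Phys. 14, 120 (1969).
3. J. Strečka, K. Karl'ová, O. Krupnitska, arXiv:2102.09296 (2021).
4. R.A. Pimenta, O. Rojas, S.M. de Souza, arXiv:2108.01729 (2021).
5. G. von Gehlen, Nucl. Phys. B 330, 741 (1990).
6. T.S. Gunaratnam, D. Krachun, C. Panagiotis, arXiv:2210.13394 (2022).
7. R.B. Griffiths, J. Math. Phys. 10, 1559 (1969); T. Asano, Phys. Rev. Lett. 24, 1409 (1970); M. Suzuki, M.E. Fisher, J. Math. Phys. 12, 235 (1971).
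8. D. Wei, arXiv:2609.26802 (2026).
9. Y. Kozitsky, Y. Holovatch, arXiv:2607.16958 (2026); see also Y. Kozitsky, arXiv:2503.03510 (2025) and arXiv:2611.11484 (2026).
10. J. Ginibre, Commun. Math. Phys. 16, 310 (1970); C.M. Fortuin, P.W. Kasteleyn, J. Ginibre, Commun. Math. Phys. 22, 89 (1971).
11. E.H. Lieb, A.D. Sokal, Commun. Math. Phys. 80, 153 (1981).
12. J. Borcea, P. Brändén, Commun. Pure Appl. Math. 62, 1595 (2009).
13. B. Nachtergaele, R. Sims, Commun. Math. Phys. 265, 119 (2006).
14. J. Fröhlich, R. Israel, E.H. Lieb, B. Simon, Commun. Math. Phys. 62, 1 (1978).
15. C. Borgs, R. Kotecký, D. Ueltschi, Commun. Math. Phys. 181, 409 (1996); N. Datta, R. Fernández, J. Fröhlich, J. Stat. Phys. 84, 455 (1996).
16. R. Kotecký, S.B. Shlosman, Commun. Math. Phys. 83, 493 (1982).
17. B. Simon, Commun. Math. Phys. 77, 111 (1980); F. Martinelli, E. Olivieri, Commun. Math. Phys. 161, 447 (1994).
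18. G. Csordas, W. Smith, R.S. Varga, Constr. Approx. 10, 107 (1994).
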